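\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ple}{\preccurlyeq}
\newcommand{\pge}{\succcurlyeq}

\begin{document}

\title{The Optimal Matrix Freedman Inequality with Weak Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrix Freedman inequality bounds the maximum eigenvalue of a $d\times d$ martingale in terms of a variance parameter $\sigma^2$ and an upper bound $R$ on the increments. This paper refines it by means of the weak variance $\sigma_*^2\le\sigma^2$. The leading term $\sigma\sqrt{\log d}$ becomes $\sigma\sqrt{\log(ed\sigma_*^2/\sigma^2)}$, the tail is controlled by $\sigma_*$ and carries no dimensional factor, and $d$ may be taken to be an intrinsic dimension. We determine the worst-case expectation and the worst-case tail exponent up to universal constants. For increments bounded in norm we also determine the worst-case expectation, in which the term $R\log d$ can fall to $R\sqrt{\log d}$. The proof builds a supermartingale from a regularized maximum eigenvalue.
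\end{abstract}

\maketitle

\section{An Introduction to Freedman's Inequality with Weak Variance}

Freedman's inequality \cite{Fre75} was carried over to matrices by Oliveira \cite{Oli10} and sharpened by Tropp \cite{Tro11}. The matrix inequality is accurate for diagonal martingales. It is wasteful when every fixed direction receives only a small share of the variance, as happens for a Wigner matrix. The aim of this paper is to find exactly how much can be gained in that situation.

We first fix notation and review what is known. We then state the results and describe the method.

\subsection{Matrix Martingales}

Let $\{Y_k:k\ge0\}$ be a martingale of real or complex self-adjoint matrices of finite size, with $Y_0=0$ and increments $X_k=Y_k-Y_{k-1}$. The symbol $\E_k$ denotes conditional expectation given the $k$th sigma algebra $\mathcal F_k$, and the increments are assumed to have finite conditional second moments. We write $\norm{\cdot}$ for the spectral norm and $\ple$ for the semidefinite order. The letters $c,C$ stand for positive universal constants that may change between appearances.

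The \emph{predictable quadratic variation} and the \emph{weak variation} are
\[
W_k:=\sum_{j=1}^k\E_{j-1}X_j^2
\quad\text{and}\quad
w_k:=\max_{\norm u=1}\ \sum_{j=1}^k\E_{j-1}(u^*X_ju)^2 .
\]
Note that $w_k\le\norm{W_k}$. For a fixed $R>0$, we consider two hypotheses, each required almost surely for all $k$:
\[
\text{(H1)}\quad\lmax(X_k)\le R;
\qquad\qquad
\text{(H2)}\quad\norm{X_k}\le R.
\]

\subsection{Earlier Work}

The starting point is \cite[Thm.~1.2]{Tro11}.

\begin{thm}[Tropp]\label{thm:tropp}
For a $d\times d$ martingale that satisfies \textup{(H1)}, and for $t\ge0$ and $\sigma>0$,
\[
\Prob\{\exists k:\lmax(Y_k)\ge t\text{ and }\norm{W_k}\le\sigma^2\}
\le d\cdot\exp\Big\{-\frac{t^2/2}{\sigma^2+Rt/3}\Big\}.
\]
\end{thm}

Howard et al.\ \cite{HRMS20} extend this bound to other time-uniform boundaries. Minsker \cite{Min17} and Martinez-Taboada and Ramdas \cite{MR26} replace $d$ by an intrinsic dimension computed from $\E W_k$. All of these results keep $\sigma^2$ in the exponent. For independent sums, much finer information comes from free probability and universality \cite{BBvH23,BvH24}.

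The closest result for martingales is the recent comparison theorem of Tropp \cite[Thm.~5.2]{Tro26}. It requires the accumulated conditional covariance of the entries to be dominated by the covariance of a Gaussian matrix $Z$ that is fixed in advance. It then bounds the martingale by $\E\lmax(Z)$ plus error terms, one of which is of order $R\log d$. When a good $Z$ is available, that theorem can give a smaller leading term than ours, because it uses the whole covariance. Our results involve only scalar statistics, so the covariance is free to adapt to the past.

\subsection{Main Results}

Fix numbers $\sigma,\sigma_*>0$ and $d\ge1$, and define
\[
r:=\sigma^2/\sigma_*^2,\qquad L:=\log(ed/r),\qquad \ell:=\log(ed).
\]
We assume throughout that $1\le r\le d$, which can always be arranged by adjusting $\sigma_*$. Thus $1\le L\le\ell$. Introduce the events and the tail probability
\[
A_k:=\{\norm{W_k}\le\sigma^2,\ \ \tr W_k\le d\sigma^2,\ \ w_k\le\sigma_*^2\},
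\qquad
P(t):=\Prob\{\exists k:\lmax(Y_k)\ge t\text{ and }A_k\}.
\]
If $d$ is the size of the matrices, the trace condition is redundant. In general $d$ is an intrinsic dimension, and the size of the matrices plays no role.

\begin{thm}[Matrix Freedman with Weak Variance]\label{thm:main}
The inequality
\[
P(t)\le\exp\Big\{-\frac{c\,t^2}{\sigma_*^2+Rt}\Big\}
\]
holds under \textup{(H1)} for all $t\ge C(\sigma\sqrt L+R\ell)$. It holds under \textup{(H2)} for all $t\ge C(\sigma\sqrt L+RL+R\sqrt\ell)$.
\end{thm}

The choice $\sigma_*=\sigma$ returns Theorem~\ref{thm:tropp} up to constants. At the other extreme, when $r$ is comparable with $d$, the logarithm multiplying $\sigma$ disappears. We deduce Theorem~\ref{thm:main} from a Bennett-type statement. Put
\[
t_0:=\sigma\sqrt L+\frac{RL}{\log(e+R^2L/\sigma^2)},
\]
\[
t_1:=t_0+\frac{R\ell}{\log(e+R^2\ell^2/\sigma^2)},
\qquad
t_2:=t_0+R\sqrt{\frac{\ell}{\log(e+R^2\ell/\sigma^2)}},
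\]
and define the rate function
\[
\Lambda(t):=\frac tR\,\log\Big(1+\min\Big\{\frac{Rt}{\sigma_*^2},\ \frac{t^2}{\sigma^2L}\Big\}\Big).
\]

\begin{thm}[Sharp Form]\label{thm:sharp}
Let $i\in\{1,2\}$ and assume \textup{(H$i$)}. Then $P(t)\le e^{-c\Lambda(t)}$ for all $t\ge Ct_i$.
\end{thm}

Call a martingale \emph{admissible} if it consists of $d\times d$ complex Hermitian matrices and every $A_k$ holds almost surely.

\begin{thm}[Optimality]\label{thm:lower}
Let $d\ge2$ be an integer, and suppose that $d\sigma^2\ge R^2$.
\begin{enumerate}
\item[(a)] For $i\in\{1,2\}$, the supremum of $\E\sup_k\lmax(Y_k)$ over admissible martingales that satisfy \textup{(H$i$)} lies between $ct_i$ and $Ct_i$.
\item[(b)] For each $t\ge t_1$, some admissible martingale that satisfies \textup{(H1)} has $P(t)\ge e^{-C\Lambda(t)}$.
\end{enumerate}
\end{thm}

The excluded range $d\sigma^2<R^2$ is degenerate: there the bound $2\sigma\sqrt d$, from Doob's inequality in the Frobenius norm, does not involve $R$ at all. So, under the hypothesis (H1) of Theorem~\ref{thm:tropp}, both the threshold and the exponent are settled up to constants. Under (H2) the threshold is settled, but we do not claim that $\Lambda$ is the best exponent.

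The result for (H2) improves on the term $R\log d$ in \cite{Tro26} even for independent sums, provided that $L=o(\log d)$. For example, the centered adjacency matrix of the random graph $G(d,p)$ admits $R=1$, $\sigma^2=dp$ and $\sigma_*^2=2p$. For $d^2p\ge1$, its expected norm is therefore at most a constant times
\[
\sqrt{dp}+\sqrt{\ell/\log(e+\ell/(dp))}.
\]
Bounds of this kind are known from arguments that exploit the independence of the entries \cite{BvH16,BBK19}.

Rectangular matrices are covered as well.

\begin{cor}[Rectangular Case]
Consider a $d_1\times d_2$ martingale with $\norm{X_k}\le R$, and set $d=d_1+d_2$. Let $A_k$ be the event that
\[
\Big\Vert\sum_{j\le k}\E_{j-1}X_jX_j^*\Big\Vert\le\sigma^2,\qquad
\Big\Vert\sum_{j\le k}\E_{j-1}X_j^*X_j\Big\Vert\le\sigma^2,\qquad
\max_{\norm u=\norm z=1}\sum_{j\le k}\E_{j-1}|u^*X_jz|^2\le\sigma_*^2 .
\]
Then $\Prob\{\exists k:\norm{Y_k}\ge t\text{ and }A_k\}\le e^{-c\Lambda(t)}$ for $t\ge Ct_2$.
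\end{cor}

\begin{proof}
Use Theorem~\ref{thm:sharp} for the dilation $\left[\begin{smallmatrix}0&Y_k\\Y_k^*&0\end{smallmatrix}\right]$. At a unit vector $(u,z)$, the quadratic form of an increment equals $2\operatorname{Re}u^*X_jz$, and $2\norm u\norm z\le1$.
\end{proof}

We have not optimized the constants above. The next inequality is weaker when the increments are large, but it is explicit, and its case $m=1$ is exactly the bound of Theorem~\ref{thm:tropp}.

\begin{prop}[Explicit Constants]\label{prop:explicit}
For a $d\times d$ martingale that satisfies \textup{(H1)}, every $t\ge0$, and every integer $m\ge1$,
\[
P(t)\le\binom{d+m-1}{m}\exp\Big\{-\frac{t^2/2}{\sigma_*^2+(\sigma^2-\sigma_*^2)/m+Rt/3}\Big\}.
\]
\end{prop}

\subsection{Tools and Techniques}

We write $\lmax(Y)$ as a maximum over density matrices and add two concave terms to the objective. The first is a regularizer that limits the effect of a single increment. The second records the variance spent so far, and it decreases just fast enough to produce a supermartingale.

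Several ingredients are borrowed. Regularized maxima come from online learning; see \cite{RS15} for their link with martingale inequalities and \cite{ALO15} for the square-root regularizer, which ours imitates on part of its range. The second term is modeled on Lehner's formula for the edge of a free operator \cite{Leh99}. Kathuria \cite{Kat26} combines that formula with a regularizer to build potentials for matrix discrepancy. Here the covariance map enters with a negative sign, so the unspent variance is a positive map that need not be completely positive. Finally, we take from \cite{Tro26} the idea of controlling Taylor remainders with the following theorem \cite{Sta13}.

\begin{thm}[Stahl]\label{thm:stahl}
If $A$ is self-adjoint and $B\pge0$, then there is a finite positive measure $\mu$ on $[0,\infty)$ with $\tr e^{A-sB}=\int e^{-s\xi}\,d\mu(\xi)$ for all $s\ge0$.
\end{thm}

Other facts from matrix analysis that we use are standard; see \cite{Bha97}.

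\section{Tail Bounds via a Regularized Maximum Eigenvalue}

This section constructs the supermartingale and extracts a general tail bound with two free parameters. We choose the parameters in \S\ref{sec:upper}.

\subsection{Additional Notation}

By homogeneity, we take $R=1$ from now on. Abbreviate
\[
v:=\sigma^2,\qquad w:=\sigma_*^2,\qquad g(\gamma):=e^\gamma-\gamma-1,\qquad \ip AB:=\tr(AB).
\]
Let $\mathcal D$ be the set of positive-semidefinite matrices with unit trace. The divided difference of a function $f$ is $f[y,z]:=(f(y)-f(z))/(y-z)$, with $f[y,y]:=f'(y)$. For a convex function $F$ with derivative $f$, and for $S\pge0$, define
\[
D_F(H,X):=\tr F(H+X)-\tr F(H)-\ip{f(H)}X,
\qquad
Q(S,X):=\tr\big(SX(I+\sqrt{rS})X\big).
\]
The remainder $D_F$ is nonnegative, convex in $X$, and linear in $F$.

\subsection{The Regularizer}

We need a function $F$ whose remainder is dominated by $Q$. It will be a mixture of exponentials, so we begin with a single exponential.

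\begin{lemma}\label{lem:taylor}
Let $F'(y)=f(y)=e^{\lambda y}$ with $\lambda>0$, and suppose that $X\ple bI$ with $b\ge0$. In an eigenbasis of $H$, with eigenvalues $h_j$,
\[
D_F(H,X)\le\tfrac12e^{\lambda b}\sum\nolimits_{j,l}f[h_j,h_l]\,|X_{jl}|^2 .
\]
\end{lemma}

\begin{proof}
We may take $F=f/\lambda$. Theorem~\ref{thm:stahl}, with $B=\lambda(bI-X)$, shows that $\psi(s):=\tr F(H+sX)$ equals $\int e^{s\xi}d\mu(\xi)$ for a positive measure $\mu$ on $(-\infty,\lambda b]$. Hence $\psi''(s)\le e^{\lambda b}\psi''(0)$ for $0\le s\le1$. Since $\psi''(0)=\sum f[h_j,h_l]|X_{jl}|^2$, Taylor's formula gives the claim.
\end{proof}

For $M\ge2L$, set
\[
p_0(y):=e^{Ly}\quad\text{and}\quad p_1(y):=\int_L^M\lambda e^{\lambda(y-2)}\,d\lambda .
\]

\begin{lemma}\label{lem:scalar}
We have $p_1(y)\le e^{-L}p_0(y)$ for $y\le1$, and $p_1(y)\ge e^{M(y-2)/2}$ for $y\ge2$. If $p\ge p_0+p_1$, then
\[
p_1[y,z]\le20\,p(y)\big(1+\sqrt{p(z)}\big)\quad\text{for all }y\ge z.
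\]
\end{lemma}

\begin{proof}
For $y\le1$ and $\lambda\ge L$, we have $\lambda(y-2)\le Ly-L-\lambda$. Integration yields $p_1(y)\le e^{-L}p_0(y)$ and $p_1'(y)\le p_0(y)$. For $y\ge2$, the lower bound follows by integrating over $[M/2,M]$ only.

For the last claim, we use two trivial estimates: $p_1[y,z]\le p_1'(y)$ and $p_1[y,z]\le p_1(y)/(y-z)$. The first settles the case $y\le1$. The second settles the case where $y>1$ and $z<1/2$.

Assume then that $z\ge1/2$. Let $N$ be the largest number in $(0,M]$ with $N(2-z)\le1$. Then $p_1(z)\ge(N^2-L^2)/(2e)$, so $N\le L+\sqrt{2e\,p_1(z)}$. We claim that
\[
p_1[y,z]/p_1(y)\le L+4N .
\]
If $N=M$, this follows from $p_1'\le Mp_1$. If $y-z\ge1/(2N)$, it follows from the second trivial estimate. In the remaining case, $2-z=1/N$ and $x:=2-y>1/(2N)$. The ratio $p_1'(y)/p_1(y)$ is the mean of the density proportional to $\lambda e^{-\lambda x}$ on $[L,M]$. This is at most the corresponding mean on $[L,\infty)$, which equals $L+(Lx+2)/(Lx^2+x)\le L+2/x$. The claim follows.

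Finally, $L\le2e^{L/4}\le2\sqrt{p_0(z)}$. Therefore $L+4N\le5L+10\sqrt{p_1(z)}\le20\sqrt{p(z)}$.
\end{proof}

\begin{prop}\label{prop:smooth}
Fix $\tau>0$ and $i\in\{1,2\}$, and put
\begin{equation}\label{eq:B}
B:=Le^{2L/\tau}+e^{4\ell/\tau^i}.
\end{equation}
There is a smooth increasing bijection $f:\mathbb R\to(0,\infty)$ with $f(-\tau)\le1/d$ and $f(21\tau)\ge2$ whose antiderivative $F$ satisfies
\begin{equation}\label{eq:smooth}
D_F(H,X)\le\frac{C_1B}{\tau}\,Q(f(H),X)
\end{equation}
for all self-adjoint $H$ and all $X$ that obey \textup{(H$i$)}. The constant $C_1$ is universal.
\end{prop}

\begin{proof}
When $\tau<1$, the statement for $i=1$ implies the statement for $i=2$. So we assume that $\tau\ge1$ if $i=2$. Let $f(y):=p(y/\tau)/r$, where
\[
\begin{array}{lll}
i=1:&p:=p_0+p_1,&M:=2\ell;\\[2pt]
i=2:&p:=p_0+p_1+p_2,\qquad&M:=2\max\{L,\tau,\ell/\tau\},\qquad p_2(y):=e^{\ell(y-20)}.
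\end{array}
\]
Since $L\le\ell$,
\begin{equation}\label{eq:p2}
p_2(y)\le e^{-5\ell}p_0(y)\quad\text{for }y\le15 .
\end{equation}
Together with Lemma~\ref{lem:scalar}, this gives $p(-1)\le2e^{-L}\le r/d$. In both cases $p(21)\ge e^\ell\ge2r$. Thus $f(-\tau)\le1/d$ and $f(21\tau)\ge2$.

Write the eigenvalues of $H$ as $\tau y_j$. In an eigenbasis,
\begin{equation}\label{eq:Q}
Q(f(H),X)=\frac1r\sum\nolimits_{j,l}p(y_j)\big(1+\sqrt{p(y_l)}\big)|X_{jl}|^2 .
\end{equation}
Apply Lemma~\ref{lem:taylor} to each exponential in $p_0+p_1$. Their total contribution to $D_F(H,X)$ is at most
\[
\frac1{2r\tau}\sum\nolimits_{j,l}\big(e^{L/\tau}p_0[y_j,y_l]+e^{M/\tau}p_1[y_j,y_l]\big)|X_{jl}|^2 .
\]
The summand is symmetric in $j$ and $l$, so it is enough to compare it with \eqref{eq:Q} when $y_j\ge y_l$. This comparison follows from $p_0[y_j,y_l]\le Lp_0(y_j)$, from $e^{M/\tau}\le e^2B$, and from Lemma~\ref{lem:scalar}. The case $i=1$ is complete.

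Now let $i=2$. It remains to treat $f_2(y):=p_2(y/\tau)/r$, which is a multiple of $e^{\lambda y}$ with $\lambda=\ell/\tau$. Put $F_2:=f_2/\lambda$. Let $P_+$ and $P_-$ be the spectral projectors of $H$ for $[15\tau,\infty)$ and $(-\infty,14\tau]$. Define
\[
Z:=P_+XP_-,\qquad X':=Z+Z^*,\qquad X'':=X-X'.
\]
Then $\norm{X'}\le1$ and $\norm{X''}\le2$. By convexity,
\[
2D_{F_2}(H,X)\le D_{F_2}(H,2X')+D_{F_2}(H,2X'').
\]

For the term with $X''$, Lemma~\ref{lem:taylor} gives the bound
\[
\frac2{r\tau}\sum\nolimits_{j,l} e^{4\ell/\tau}p_2[y_j,y_l]\,|X''_{jl}|^2 .
\]
Consider a nonzero entry with $y_j\ge y_l$. Then $X''_{jl}=X_{jl}$, and either $y_j<15$ or $y_l>14$. The coefficient is at most $\ell e^{4\ell/\tau}p_2(y_j)$. If $y_j<15$, this is at most $p_0(y_j)$, by \eqref{eq:p2} and $\tau\ge1$. If $y_l>14$, we use $\ell\le M^2/4\le e^M$ and Lemma~\ref{lem:scalar} to get $\ell e^{4\ell/\tau}\le e^{3M}\le\sqrt{p(y_l)}$. Hence this term is at most $CQ(f(H),X)/\tau$.

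For the term with $X'$, set $E:=4ZZ^*/\tau$. We claim that each ordered eigenvalue of $H+2X'$ is at most the corresponding eigenvalue of $H+E$. The two matrices agree on the spectral subspace of $H$ for $(14\tau,15\tau)$, which is invariant for both, so we may discard it. Let $H_\pm$ be the two remaining blocks of $H$, and let $n(\mu)$ be the number of eigenvalues of $H+2X'$ that exceed $\mu$.
\begin{itemize}
\item If $\mu\ge15\tau$, take a Schur complement. Then $n(\mu)$ is the number of positive eigenvalues of $H_+-\mu+4Z(\mu-H_-)^{-1}Z^*$, and this matrix is dominated by $H_++E-\mu$.
\item If $\mu<15\tau$, interlacing bounds $n(\mu)$ by $\operatorname{rank}P_+$ plus the number of eigenvalues of $H_-$ that exceed $\mu$.
\end{itemize}
In each case, $H+E$ has at least $n(\mu)$ eigenvalues above $\mu$, which proves the claim.

Observe that $\ip{f_2(H)}{X'}=0$, that $\norm E\le4/\tau$, and that $E\ple4P_+X^2P_+/\tau$. The Golden--Thompson inequality now yields
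\[
D_{F_2}(H,2X')\le\ip{F_2(H)}{e^{\lambda E}-I}
\le e^{4\lambda/\tau}\ip{f_2(H)}E
\le\frac4\tau\,e^{4\ell/\tau^2}\ip{f(H)}{X^2}.
\]
The right-hand side is at most $4BQ(f(H),X)/\tau$.
\end{proof}

\subsection{Accounting for the Variance}

The events $A_k$ decrease with $k$, and $A_k\in\mathcal F_{k-1}$. Replacing $X_k$ by $X_k\mathbf 1_{A_k}$ does not decrease $P(t)$. We may therefore assume that every $A_k$ holds surely. Conditional expectations are computed from regular conditional distributions. Define
\[
q_k(A):=\sum_{j\le k}\E_{j-1}\ip A{X_j}^2
\quad\text{and}\quad
\eta_k(A):=\sum_{j\le k}\E_{j-1}(X_jAX_j).
\]
The function $\sqrt{q_k}$ is a seminorm on self-adjoint matrices, and $q_k(uu^*)\le w$ for unit vectors $u$. So $q_k(A)\le w$ whenever $A$ has trace norm at most one. For unit vectors $u,z$, the real and imaginary parts of $u^*Xz$ have the form $\ip AX$ with such an $A$. Thus $u^*\eta_k(zz^*)u\le2w$, and
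\begin{equation}\label{eq:eta}
0\ple\eta_k(A)\ple2w\tr(A)\,I\quad\text{for }A\pge0 .
\end{equation}
For $\rho\in\mathcal D$, introduce
\[
\Gamma_k(\rho):=\min_{G\pge I}\Big\{v\ip\rho{G^{-1}}+4w\tr(G-I)-\ip\rho{\eta_k(G)}\Big\}-\frac{\tr W_k}d .
\]
The next lemma shows that this bounded concave function can pay for all the terms $Q$.

\begin{lemma}\label{lem:memory}
The function $\Gamma_k$ is continuous and concave on $\mathcal D$, with $-2v\le\Gamma_k\le v$. For each $\rho\in\mathcal D$ and $k\ge1$,
\[
\Gamma_{k-1}(\rho)-\Gamma_k(\rho)\ge\tfrac15\,\E_{k-1}Q(\rho+I/d,\,X_k).
\]
\end{lemma}

\begin{proof}
Since $\eta_k(G)=W_k+\eta_k(G-I)$, the relation \eqref{eq:eta} shows that the expression in braces is at least $2w\tr(G-I)-v$. At $G=I$ it is at most $v$. This proves the bounds on $\Gamma_k$, and it confines the minimization to the compact set where $\tr(G-I)\le r$. Continuity follows. Concavity holds because $\Gamma_k$ is a minimum of affine functions.

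Let $G$ be a minimizer for $\Gamma_{k-1}(\rho)$. Differentiating in a direction $A\pge0$, we find
\[
-v\ip{G^{-1}\rho G^{-1}}A+4w\tr A\ge\ip\rho{\eta_{k-1}(A)}\ge0 .
\]
Hence $r\rho\ple4G^2$. The square root is operator monotone, so $\sqrt{r\rho}\ple2G$. Using the same $G$ in the definition of $\Gamma_k(\rho)$ gives
\[
\Gamma_{k-1}(\rho)-\Gamma_k(\rho)\ge\E_{k-1}\big[\tr(\rho X_kGX_k)+d^{-1}\tr X_k^2\big].
\]
To compare with $Q$, put $N:=2I+\sqrt{r\rho}$. Because $r\le d$, we have
\[
I+\sqrt{r(\rho+I/d)}\ple N
\quad\text{and}\quad
N/d\ple2I/d+\sqrt{\rho/d}\ple5I/(2d)+\rho/2 .
\]
It follows that
\[
Q(\rho+I/d,X)\le\tr(\rho XNX)+\frac{\tr(NX^2)}d\le\tr\big(\rho X(N+I/2)X\big)+\frac{5\tr X^2}{2d}.
\]
The relation $N+I/2\ple5G$ completes the proof.
\end{proof}

\subsection{The Supermartingale}

Fix $\tau,\gamma>0$, and take $B,f,F$ from Proposition~\ref{prop:smooth}. For $\rho\in\mathcal D$, let
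\[
\Psi(\rho):=\tr\phi(\rho),\quad\text{where}\quad\phi(a):=\int_0^af^{-1}(x+1/d)\,dx .
\]
The function $\Psi$ is smooth and strictly convex, with gradient $f^{-1}(\rho+I/d)$. For $0\le x\le1$, the integrand lies in $[-\tau,21\tau]$. Therefore $-\tau\le\Psi\le21\tau$. With $\beta:=5C_1e^\gamma B/\tau$, define
\[
J_k(\rho,Y):=\ip\rho Y-\Psi(\rho)+\beta\,\Gamma_k(\rho)-\frac{g(\gamma)}\gamma\,q_k(\rho)
\quad\text{and}\quad
\Phi_k:=\max_{\rho\in\mathcal D}J_k(\rho,Y_k).
\]

\begin{lemma}\label{lem:super}
Under \textup{(H$i$)}, the process $\{e^{\gamma\Phi_k}\}$ is a positive supermartingale.
\end{lemma}

\begin{proof}
We update the variance first and the martingale second. The function $J_k(\cdot,Y_{k-1})$ is continuous, strictly concave and $\mathcal F_{k-1}$-measurable. So its maximizer $\rho$ is unique and $\mathcal F_{k-1}$-measurable. Let $\Phi_k^-$ be the maximum value, and write
\[
S:=\rho+I/d,\qquad H:=f^{-1}(S),\qquad X:=X_k,\qquad \xi:=\ip\rho X .
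\]
Since $J_{k-1}(\rho,Y_{k-1})\le\Phi_{k-1}$, Lemma~\ref{lem:memory} implies
\begin{equation}\label{eq:step1}
\Phi_k^-\le\Phi_{k-1}-\frac\beta5\,\E_{k-1}Q(S,X)-\frac{g(\gamma)}\gamma\,\E_{k-1}\xi^2 .
\end{equation}

Next, we bound $\Delta:=\Phi_k-\Phi_k^-$. The function $U:=J_k(\cdot,Y_{k-1})+\Psi$ is concave. For $\rho'\in\mathcal D$ and $\rho_s:=\rho+s(\rho'-\rho)$ with $0<s\le1$, concavity and the optimality of $\rho$ give
\[
s\,(U(\rho')-U(\rho))\le U(\rho_s)-U(\rho)\le\Psi(\rho_s)-\Psi(\rho).
\]
Letting $s\downarrow0$, we obtain $U(\rho')-U(\rho)\le\ip{\rho'-\rho}H$. Consequently,
\begin{equation}\label{eq:opt}
J_k(\rho',Y_k)-\Phi_k^-\le\ip{\rho'}X+\ip{\rho'-\rho}H-\Psi(\rho')+\Psi(\rho).
\end{equation}
Let $F^*$ be the convex conjugate of $F$, and put $S':=\rho'+I/d$. Up to an additive constant, $\Psi(\rho')=\tr F^*(S')$. The Fenchel--Young inequality for traces gives
\[
\ip{S'}{H+X}-\tr F^*(S')\le\tr F(H+X),
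\qquad\text{while}\qquad
\ip SH-\tr F^*(S)=\tr F(H).
\]
Subtracting these relations, we see that the right-hand side of \eqref{eq:opt} is at most
\[
\tr F(H+X)-\tr F(H)-d^{-1}\tr X=\xi+D_F(H,X).
\]
Thus $\Delta\le\xi+D_F(H,X)$. We also have $\Delta\le\lmax(X)\le1$ and $\xi\le1$. By the mean value theorem and the bound $e^{\gamma\xi}\le1+\gamma\xi+g(\gamma)\xi^2$, valid for $\xi\le1$,
\[
e^{\gamma\Delta}\le1+\gamma\xi+g(\gamma)\xi^2+\gamma e^\gamma D_F(H,X).
\]
Take the conditional expectation, and use $\E_{k-1}\xi=0$ and \eqref{eq:smooth}:
\[
\E_{k-1}e^{\gamma\Delta}\le\exp\Big\{g(\gamma)\,\E_{k-1}\xi^2+\frac{\gamma\beta}5\,\E_{k-1}Q(S,X)\Big\}.
\]
Combined with \eqref{eq:step1}, this says that $\E_{k-1}e^{\gamma\Phi_k}\le e^{\gamma\Phi_{k-1}}$.
\end{proof}

\subsection{A General Tail Bound}

\begin{thm}\label{thm:master}
Assume \textup{(H$i$)} with $R=1$. There is a universal constant $C_0$ such that, for all $t,\tau,\gamma>0$ and for $B$ as in \eqref{eq:B},
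\[
P(t)\le\exp\Big\{-\gamma\Big(t-C_0\tau-\frac{C_0e^\gamma Bv}\tau\Big)+g(\gamma)w\Big\}.
\]
\end{thm}

\begin{proof}
The number $\Phi_0$ is deterministic, and $\Phi_0\le\tau+\beta v$. Evaluating $J_k$ at the projector onto a top eigenvector of $Y_k$ gives
\[
\Phi_k\ge\lmax(Y_k)-21\tau-2\beta v-g(\gamma)w/\gamma .
\]
So $\lmax(Y_k)\ge t$ forces $\gamma(\Phi_k-\Phi_0)\ge\gamma(t-22\tau-3\beta v)-g(\gamma)w$. Apply Ville's maximal inequality to the supermartingale of Lemma~\ref{lem:super}.
\end{proof}

\section{Proof of the Upper Bounds}\label{sec:upper}

We choose the parameters in Theorem~\ref{thm:master} with the help of a numerical estimate.

\begin{lemma}\label{lem:num}
Let $A\ge2$ and $\nu,m>0$. If $x\ge A\sqrt\nu$ and $x\ge Am/\log(e+m^2/\nu)$, then
\[
\frac mx\le\frac2{A-1}\log\frac{x^2}\nu .
\]
\end{lemma}

\begin{proof}
Put $y:=m/x$ and $K:=x^2/\nu\ge4$. Then $Ay\le\log(e+Ky^2)\le\log K+1+y\le2\log K+y$.
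\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that $t\ge260C_0t_i$. Set $\tau:=t/(4C_0)\ge65t_i$ and $K:=\tau^2/(vL)\ge16$. We use Lemma~\ref{lem:num} with $A=65$.

The choice $(x,\nu,m)=(\tau,vL,L)$ gives $e^{2L/\tau}\le K^{1/16}$. The choice $(x,\nu,m)=(\tau^i,v^i,\ell)$ gives $e^{4\ell/\tau^i}\le(KL)^{1/4}$; when $i=2$, the hypothesis holds because $\log(e+y)\le2\log(e+y^2)$. Hence $B\le2K^{1/4}L\le K^{1/2}L$. Select
\[
\gamma:=\min\big\{\tfrac12\log K,\ \log(1+t/(2w))\big\}.
\]
Then $e^\gamma Bv/\tau\le KLv/\tau=\tau$, and $g(\gamma)w\le\gamma(e^\gamma-1)w/2\le\gamma t/4$. Theorem~\ref{thm:master} yields $P(t)\le e^{-\gamma t/4}$. Since $K\ge16$ is a constant multiple of $t^2/(vL)$, we have $\gamma t\ge c\Lambda(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $t_1\le\sigma\sqrt L+2\ell$ and $t_2\le\sigma\sqrt L+L+\sqrt\ell$. For $t\ge\sigma\sqrt L$, the rate obeys $\Lambda(t)\ge(\log2)\min\{t^2/w,\,t\}$. Now use Theorem~\ref{thm:sharp}.
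\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
Let $X^{(j)}$ denote $X$ acting on the $j$th factor of $(\mathbb C^d)^{\otimes m}$. Let $\widehat X$ be the restriction of $m^{-1}\sum_jX^{(j)}$ to the symmetric subspace, which has dimension $n=\binom{d+m-1}m$. Then $\{\widehat Y_k\}$ is a martingale with $\lmax(\widehat X_k)\le1$. Write $V_k$ for its predictable quadratic variation. By \cite[Lems.~2.1 and 3.2]{Tro11}, for each $\theta>0$ the process $\tr\exp(\theta\widehat Y_k-g(\theta)V_k)$ is a positive supermartingale that starts at $n$.

Let $u$ be a top unit eigenvector of $Y_k$, and put $z:=u^{\otimes m}$. Then $z^*\widehat Y_kz=\lmax(Y_k)$. On the event $A_k$,
\[
z^*V_kz=\sum_{j\le k}\Big[\frac1m\,u^*(\E_{j-1}X_j^2)u+\frac{m-1}m\,q_j^\circ(u)\Big]\le w+\frac{v-w}m=:\widehat v ,
\]
where $q_j^\circ$ is the function $x\mapsto\E_{j-1}(x^*X_jx)^2$. Ville's inequality gives $P(t)\le n\,e^{-\theta t+g(\theta)\widehat v}$. Take $\theta=\log(1+t/\widehat v)$, and use $(1+y)\log(1+y)-y\ge y^2/(2+2y/3)$.
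\end{proof}

\section{Proof of Optimality}

We keep $R=1$, so that $dv\ge1$. This implies $t_i\ge c$. Integrating the tail bound of Theorem~\ref{thm:sharp} then gives $\E\sup_k\lmax(Y_k)\le C(t_i+\sqrt w+1)\le Ct_i$, which is the upper bound in Theorem~\ref{thm:lower}(a).

For the lower bounds, it suffices to build martingales that are \emph{nearly admissible}, meaning that $\norm{W_k}\le Cv$ and $w_k\le Cw$. Division by a constant makes such a martingale admissible and preserves (H$i$). In part (b), we compensate for the division by starting from a constant multiple of $t$, which changes $\Lambda$ by a bounded factor.

\subsection{Random Rotations}

Let $V\subset\mathbb C^d$ be a subspace of dimension $n$, with orthogonal projector $P_V$. Let $T$ be a traceless self-adjoint operator on $V$. A \emph{rotation} of $T$ is its conjugate $X$ by a fresh Haar unitary on $V$, extended by zero. For every unit vector $u$,
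\begin{equation}\label{eq:haar}
\E X=0,\qquad
\E X^2=\frac{\tr T^2}n\,P_V,\qquad
\E(u^*Xu)^2=\frac{\norm{P_Vu}^4\,\tr T^2}{n(n+1)} .
\end{equation}
Thus a sum of rotations on predictable subspaces of dimension at least $r/2$ is nearly admissible whenever the quantities $n^{-1}\tr T^2$ add up to at most $Cv$.

\subsection{The Expectation}

One rotation of $\operatorname{diag}(1,-1,0,\dots,0)$ on $\mathbb C^d$ is nearly admissible and has maximum eigenvalue $1$. So we only need to reach the level $ct_0$ when $t_0$ exceeds a large constant, and the level $c(t_i-t_0)$ when $t_i-t_0$ exceeds a large constant. The two examples for $t_0$ satisfy (H2).

\smallskip
\emph{The level $t_0$ when $v\ge L$.}
Here $t_0\le2\sqrt{vL}$. Put $N:=\lfloor v/L\rfloor$, and let $V_0$ be a subspace whose dimension is the largest power of two not exceeding $d$.

In round $j$, add $N$ independent rotations of $\operatorname{diag}(1,-1,\dots,1,-1)$ on $V_{j-1}$. Call their sum $Z_j$. Let $V_j$ be the span of the top half of the eigenvectors of $Z_j$ in $V_{j-1}$, with ties broken by a uniformly random eigenbasis. We play round $j$ as long as $\dim V_{j-1}\ge\max\{2,r/2\}$. The number $m$ of rounds satisfies $cL\le m\le CL$, so the martingale is nearly admissible.

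Write $n=\dim V_{j-1}$. The summands of $Z_j$ are symmetrically distributed, so $\E\tr Z_j^2=nN$ and $\E\tr Z_j^4\le3nN^2$. H\"older's inequality gives $\E\tr|Z_j|\ge n\sqrt{N/3}$. Since $Z_j$ is traceless, the top half of its eigenvalues sum to at least $\frac14\tr|Z_j|$.

Let $\rho_j:=P_{V_j}/\dim V_j$. By unitary invariance, the expectation of $\rho_m$ given the first $j$ rounds is $\rho_j$. Therefore
\[
\E\lmax\Big(\sum\nolimits_jZ_j\Big)\ge\sum\nolimits_j\E\ip{\rho_m}{Z_j}=\sum\nolimits_j\E\ip{\rho_j}{Z_j}\ge m\sqrt{N/12}\ge c\sqrt{vL}.
\]

\emph{The level $t_0$ when $v<L$.}
Here $t_0\le CL/\log(e+L/v)$, so $L$ is large. Put
\[
N:=\Big\lfloor\frac L{2\log(e+L/v)}\Big\rfloor,\qquad a:=\lceil1+L/v\rceil,\qquad n_j:=a^{N-j}\lceil r\rceil .
\]
Then $n_0\le2re^{L/2}\le d$. Start with a subspace $V_0$ of dimension $n_0$. For $j\le N$, let $X_j$ be a rotation of $\operatorname{diag}(I_{n_j},-I_{n_j},0)$ on $V_{j-1}$, and let $V_j$ be its eigenspace for the eigenvalue $1$. The martingale is nearly admissible because $2N/a\le2v$. On $V_N$, the matrix $Y_N$ acts as multiplication by $N\ge ct_0$.

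\smallskip
\emph{The level $t_i-t_0$.}
Now $d$ is large, since $t_i-t_0\le\ell$. Put $m:=\lfloor(t_i-t_0)/2\rfloor$ and $a:=\lceil m^2/v\rceil$, and define
\[
(N,\alpha,\omega):=(m,\sqrt m,m)\ \text{ if }i=1,
\qquad
(N,\alpha,\omega):=(m^2,1,0)\ \text{ if }i=2.
\]
In both cases $N\alpha^2=m^2$, $N\le\ell$ and $a^N\le e^{\ell/2}$. Let $n_j:=a^{N-j}$ and $s:=\lfloor d/(2N)\rfloor$. Because $d$ is large, $n_0\le s^2/d\le s/(2N)$.

Choose mutually orthogonal subspaces $V_0,V_1',\dots,V_N'$ with $\dim V_0=n_0$ and $\dim V_j'=s$. Write $P_j'$ for the projector onto $V_j'$. At step $j$, draw a uniformly random partial isometry $U_j$ of rank $n_j$ from $V_{j-1}$ to $V_j'$. Let $V_j\subset V_{j-1}$ be its initial space, and set
\[
X_j:=\alpha(U_j+U_j^*)-\omega\Big(U_jU_j^*-\frac{n_j}sP_j'\Big).
\]
This increment is conditionally centered. If $i=2$, then $\norm{X_j}=1$. If $i=1$, then completing the square gives $\alpha(U_j+U_j^*)-\alpha^2U_jU_j^*\ple U_j^*U_j$. Since $\omega n_j\le s$, it follows that $X_j\ple U_j^*U_j+P_j'\ple I$.

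To check the variances, note that $\alpha^2/a\le v/N$ and $m^2n_j\le vn_{j-1}\le vs^2/d$. Unitary invariance and \eqref{eq:haar} give, for every unit vector $u$,
\begin{align*}
\E_{j-1}X_j^2&\ple\frac{2\alpha^2}aP_{V_{j-1}}+\frac{2(\alpha^2+\omega^2)n_j}sP_j'\ple\frac{2v}NP_{V_0}+4vP_j',\\
\E_{j-1}(u^*X_ju)^2&\le\Big(\frac{8\alpha^2}{as}+\frac{2\omega^2n_j}{s^2}\Big)\norm{P_j'u}^2\le\frac{Cv}d\norm{P_j'u}^2 .
\end{align*}
Sum over $j$ and use $v/d\le w$ to see that the martingale is nearly admissible.

Finally, take a unit vector $u\in V_N$ and put $z:=u+N^{-1/2}\sum_jU_ju$. Then $\norm z^2=2$ and $z^*Y_Nz\ge2\alpha\sqrt N-\omega\ge m$. So $\lmax(Y_N)\ge m/2$, and Theorem~\ref{thm:lower}(a) is proved.

\subsection{The Tail}

We may assume that $t\ge2t_1$. Put
\[
N:=\lceil t\rceil\le Ct,\qquad K:=t^2/(vL)\ge4,\qquad \delta:=\max\{2,4N/L\}.
\]
Lemma~\ref{lem:num} with $A=2$ gives $L/t\le2\log K$. Hence $t/v=KL/t\le2K^2$, and so
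\begin{equation}\label{eq:K}
N\delta/v\le CK^2 .
\end{equation}
It suffices to reach the level $N$ with probability at least $(1+N/w)^{-N}$ by one example, and with probability at least $(1+CK^2)^{-N}$ by another. The better of the two probabilities is at least $e^{-C\Lambda(t)}$.

For the first example, take $N$ independent increments $\xi_je_1e_1^*$. Here $\xi_j=1$ with probability $w/(w+N)$, and $\xi_j=-w/N$ otherwise. The total variance is $w$, and the level $N$ is reached with probability $(1+N/w)^{-N}$. If $r\le2\delta$, then $N/w\le2N\delta/v$, so this also serves as the second example, by \eqref{eq:K}.

Suppose then that $r>2\delta$. Start from $V=\mathbb C^d$. At each of $N$ steps, toss a coin with success probability $\pi:=\min\{1,v/(N\delta)\}$. On failure, the increment is zero. On success, put $n:=\dim V$ and $k:=\lfloor n/\delta\rfloor$, and add a rotation on $V$ of
\[
T:=\operatorname{diag}\big(I_{n-k},\ (1-n/k)I_k\big).
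\]
Then replace $V$ by the eigenspace of the increment for the eigenvalue $1$.

At all times,
\[
n\ge d(1-1/\delta)^N\ge de^{-L/2}\ge r/2>\delta .
\]
So $k\ge n/(2\delta)$, and $n^{-1}\tr T^2=n/k-1\le2\delta$. The coin multiplies the variances in \eqref{eq:haar} by $\pi$, and $2N\pi\delta\le2v$. Thus the martingale is nearly admissible, and it satisfies (H1). If every toss succeeds, then $Y_N$ acts as multiplication by $N$ on the final subspace. By \eqref{eq:K}, this happens with probability $\pi^N\ge(1+CK^2)^{-N}$. This proves Theorem~\ref{thm:lower}(b). \qed

\begin{thebibliography}{HRMS20}

\bibitem[ALO15]{ALO15} Z.~Allen-Zhu, Z.~Liao, and L.~Orecchia. Spectral sparsification and regret minimization beyond matrix multiplicative updates. In \emph{Proc.\ 47th ACM STOC}, 2015.

\bibitem[BBK19]{BBK19} F.~Benaych-Georges, C.~Bordenave, and A.~Knowles. Largest eigenvalues of sparse inhomogeneous Erd\H{o}s--R\'enyi graphs. \emph{Ann.\ Probab.} 47, 2019.

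\bibitem[BBvH23]{BBvH23} A.~S. Bandeira, M.~T. Boedihardjo, and R.~van Handel. Matrix concentration inequalities and free probability. \emph{Invent.\ Math.} 234, 2023.

\bibitem[Bha97]{Bha97} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem[BvH16]{BvH16} A.~S. Bandeira and R.~van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann.\ Probab.} 44, 2016.

\bibitem[BvH24]{BvH24} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom.\ Funct.\ Anal.} 34, 2024.

\bibitem[Fre75]{Fre75} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann.\ Probab.} 3, 1975.

\bibitem[HRMS20]{HRMS20} S.~R. Howard, A.~Ramdas, J.~McAuliffe, and J.~Sekhon. Time-uniform Chernoff bounds via nonnegative supermartingales. \emph{Probab.\ Surv.} 17, 2020.

\bibitem[Kat26]{Kat26} T.~Kathuria. A walk from free probability to matrix discrepancy I: Matrix Spencer. arXiv:2609.18914, 2026.

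\bibitem[Leh99]{Leh99} F.~Lehner. Computing norms of free operators with matrix coefficients. \emph{Amer.\ J.\ Math.} 121, 1999.

\bibitem[Min17]{Min17} S.~Minsker. On some extensions of Bernstein's inequality for self-adjoint operators. \emph{Statist.\ Probab.\ Lett.} 127, 2017.

\bibitem[MR26]{MR26} D.~Martinez-Taboada and A.~Ramdas. Intrinsic dimension concentration inequalities for self-adjoint operators. arXiv:2602.13465, 2026.

\bibitem[Oli10]{Oli10} R.~I. Oliveira. Concentration of the adjacency matrix and of the Laplacian in random graphs with independent edges. arXiv:0911.0600.

\bibitem[RS15]{RS15} A.~Rakhlin and K.~Sridharan. On equivalence of martingale tail bounds and deterministic regret inequalities. arXiv:1510.03925, 2015.

\bibitem[Sta13]{Sta13} H.~R. Stahl. Proof of the BMV conjecture. \emph{Acta Math.} 211, 2013.

\bibitem[Tro11]{Tro11} J.~A. Tropp. Freedman's inequality for matrix martingales. \emph{Electron.\ Commun.\ Probab.} 16, 2011. arXiv:1101.3039.

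\bibitem[Tro26]{Tro26} J.~A. Tropp. Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365, 2026.

\end{thebibliography}

\end{document}
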